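\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\vreg}{\mathrm{vreg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,itemsep=\smallskipamount}

\begin{document}

\title[The Comparison Theorem for Parahoric Character Sheaves]
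{A Short Proof of the Comparison Theorem for Parahoric Character Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the characteristic function of the character
sheaf on a parahoric quotient $G_r$ induced from a torus is
$(-1)^{\dim G_r}$ times the corresponding deep level Deligne--Lusztig
character. For large $q$ this is the main theorem of \cite{Yu26}. Our proof
uses no Jordan decomposition formula, no Green functions and no previously
known case of the comparison. A congruence modulo large primes then removes
the condition on $q$.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's character sheaves \cite{Lu85} are a geometric source of class
functions on finite reductive groups. They are tied to representations by
the comparison theorem of \cite{Lu90}: for large $q$, the characteristic
function of a complex induced from a torus is a Deligne--Lusztig character
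up to sign. Shoji \cite{Sh95} removed the condition on $q$ for groups with
connected centre. Gaitsgory, Rozenblyum and Varshavsky \cite{GRV26} recently
gave a proof by higher categorical traces.

In positive depth, character sheaves were predicted by Lusztig \cite{Lu17}
and constructed by Bezrukavnikov and Chan \cite{BC24}, who proved the
comparison for generic characters. Ivanov, Nie and Yu \cite{INY25} obtained
the same sheaves from Yu types and treated regular characters. Arbitrary
characters were reached by Z.~Yu \cite{Yu26}. All three results assume that
$q$ is large. The proof in \cite{Yu26} has three ingredients. The first is a
Jordan decomposition formula for characteristic functions, obtained from a
local study of the induction diagram near a semisimple element. The second
is the theory of deep level Green functions on the Deligne--Lusztig side
\cite{LN26}. The third is the regular case \cite[Theorem 8.6]{INY25}.

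The aim of this article is to prove the theorem without any of these
ingredients. The only theorem on parahoric character sheaves that we quote is
Theorem~\ref{thm:INY}, which is also the starting point of \cite{Yu26}. It is
a statement over $\overline{\mathbb F}_q$, in which neither Frobenius traces
nor Deligne--Lusztig varieties occur.

\subsection{Notation}
Let $k$ be a non-archimedean local field with residue field $\mathbb F_q$ of
characteristic $p$, let $\breve k$ be its completed maximal unramified
extension, and let $F$ be the Frobenius. Let $\mathbb G$ be a connected
reductive $k$-group, $\mathbb T$ a maximal $k$-torus split over $\breve k$,
and $\mathbf x$ an $F$-fixed point of its apartment. We write $G_{s:r}$ for
the quotient of Moy--Prasad groups $\mathbb G(\breve k)_{\mathbf x,s}/
\mathbb G(\breve k)_{\mathbf x,r+}$, viewed as a perfect group scheme over
$\mathbb F_q$, and $G_r=G_{0:r}$. The same notation applies to subgroups of
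$\mathbb G$ \cite{CI21}.

Fix a prime $\ell\neq p$ and a character $\phi:\mathbb T(k)\to\Ql^\times$ of
depth $r\geq0$. Let $\cL_\phi$ be the multiplicative local system on $T_r$
with characteristic function $\phi$. We keep the standing assumption on $p$
of \cite{INY25,Yu26}. It is needed only for the Howe factorization of $\phi$
and for Theorem~\ref{thm:INY}.

\subsection{Character sheaves}
An element $t\in T_r$ is very regular if its reduction is not killed by any
root of $\mathbb G$. The conjugates of such elements form a dense open subset
$j:G_{r,\vreg}\hookrightarrow G_r$. Put
\[
 Y=\{(y,xT_r)\in G_{r,\vreg}\times G_r/T_r:\ x^{-1}yx\in T_r\},
\]
with the maps $\pi(y,xT_r)=y$ and $\eta(y,xT_r)=x^{-1}yx$. The induced sheaf
is
\[
 \mathfrak{Ind}_{T_r}^{G_r}\cL_\phi
 =j_{!*}\bigl(\pi_!\eta^*\cL_\phi[\dim G_r]\bigr).
\]
It inherits a Weil structure from $\cL_\phi$.

\subsection{Deep level Deligne--Lusztig characters}
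Let $(\mathbb G^i,\phi_i,r_i)_{-1\leq i\leq h}$ be a Howe factorization of
$\phi$ \cite{Kal19}. Choose a Borel subgroup $\mathbb T\mathbb U$ over
$\breve k$ for which every $\mathbb G^i$ is standard, and let
$\overline{\mathbb U}$ be opposite to $\mathbb U$. With
$\mathbb T^i=\mathbb T\cap\mathbb G^i_{\rm der}$, set
\begin{gather*}
 K=G^0_{0:r}G^1_{r_0/2:r}\cdots G^h_{r_{h-1}/2:r},\qquad
 K^+=G^0_{0+:r}G^1_{r_0/2+:r}\cdots G^h_{r_{h-1}/2+:r},\\
 \tilde T=T^0_{0+:r}T^1_{r_0+:r}\cdots T^h_{r_{h-1}+:r},\qquad
 V=(K\cap U_r)\,\tilde T\,(K^+\cap\overline U_r).
\end{gather*}
The group $G_r^F\times T_r^F$ acts by left and right translations on
\[
 Z=\{x\in G_r:\ x^{-1}F(x)\in V\},
\]
and Nie's virtual character \cite{Nie24} is
$\cR_{T_r}^{G_r}(\phi)=\sum_i(-1)^iH^i_c(Z,\Ql)[\phi]$. (Nie writes $FV$ in
place of $V$. The map $F$ identifies the two varieties equivariantly.)

\begin{theorem}\label{thm:main}
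For every $q$ and every $\phi$,
\[
 \chi_{\mathfrak{Ind}_{T_r}^{G_r}\cL_\phi}
 =(-1)^{\dim G_r}\,\cR_{T_r}^{G_r}(\phi).
\]
\end{theorem}

For large $q$ this is \cite[Theorem 1.2]{Yu26}. When $\mathbb T$ is elliptic,
$\cR_{T_r}^{G_r}(\phi)$ coincides with the character $R_{T_r}^{G_r}(\phi)$
defined using $U_r$ in place of $V$ \cite{Nie24}. This gives the following.

\begin{corollary}
If $\mathbb T$ is elliptic, then
$\chi_{\mathfrak{Ind}_{T_r}^{G_r}\cL_\phi}=(-1)^{\dim G_r}R_{T_r}^{G_r}(\phi)$
for every $q$.
\end{corollary}

\subsection{The method and its sources}
Twist $\phi$ by a variable character $\lambda$ of depth zero. At a fixed
element of $G_r^F$, the difference of the two sides is a function of
$\lambda$ with at most $|W|$ nonzero Fourier coefficients, where $W$ is the
Weyl group. By the uncertainty principle \cite{DS89}, it is zero as soon as
it vanishes for most $\lambda$. So for large $q$ we may assume that $\phi$ is
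regular. The idea of varying the depth zero part is taken from
\cite{CO25,Yu26}, where it is carried out with Green functions.

For regular $\phi$ we follow the plan of \cite{Lu90}, as do
\cite{BC24,INY25}: count points on a variety of cyclic sequences, deduce that
the two sides are proportional, and evaluate at one element. We shorten it in
two places. We do not compute the complex attached to the cyclic variety, but
only show that it has a single simple constituent up to isomorphism. We also
do not need Frobenius to act on $H^*_c(Z)[\phi]$ by a scalar, because the
Cayley--Hamilton theorem suffices (compare \cite[3.3]{DL76}). The support
argument in Proposition~\ref{prop:iso} is modelled on the Mackey condition of
Boyarchenko and Drinfeld \cite{BD14}. We obtain that condition from a norm
estimate of the kind used by Katz \cite{Ka05}, with no calculation in root
subgroups.

Small $q$ is handled by restriction of scalars of large prime degree.
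Congruences of this type for reductive groups are studied in
\cite{Di99,Ge20}. Geck \cite{Ge26} has proposed using them to remove
conditions on $q$ from Lusztig's theory, and the congruence for Frobenius
eigenvalues that we use appears there.

\subsection{Outline}
Section~\ref{sec:pre} lists the facts that we use. Section~\ref{sec:twist}
treats depth zero twists, and Section~\ref{sec:reg} treats regular
characters. The theorem of \cite{Yu26} is proved in \S\ref{sec:large}. The
last subsection is needed only for the extension to all $q$.

\section{Preliminaries}\label{sec:pre}

\subsection{Additional notation and conventions}
From now on we write
\[
 G=G_r,\quad T=T_r,\quad d=\dim G,\quad W=N_G(T)/T,\quad I=TV,
\]
and $\cL=\cL_\phi$, $\cK=\cK_\phi=\mathfrak{Ind}_T^G\cL_\phi$,
$\cR(\phi)=\cR_T^G(\phi)$. Perfection does not change \'etale sites, so we
treat perfect group schemes as linear algebraic groups. The Jordan
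decomposition of $g$ is $g_sg_u$. Complexes live over $\overline{\mathbb
F}_q$, and isomorphisms need not respect Weil structures unless we say so.
The characteristic function $\chi_{\cN}$ of a Weil complex $\cN$ is the
alternating trace of Frobenius on its stalks. We fix an isomorphism
$\Ql\cong\mathbb C$.

\subsection{Very regular elements and Yu type construction}
We use the following structural facts; see \cite{CI21}, \cite[\S3]{Nie24} and
\cite[\S\S4--5]{INY25}.
\begin{enumerate}[label=(P\arabic*)]
\item $G$ is connected. The subgroup $T$ is connected, commutative and
$F$-stable, and $T=Z_G(S)$, where $S$ is the maximal torus of $T$.
\item $V$ is a connected unipotent group normalized by $T$. The group
$\tilde T=V\cap T$ is connected and $F$-stable, and $\phi$ is trivial on
$\tilde T^F$.
\item $G_\vreg$ is dense, open, and stable under $F$ and conjugation. An
element $t\in T$ lies in it if and only if $t_s$ does. The map
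$\pi:Y\to G_\vreg$ is a finite \'etale $W$-torsor.
\end{enumerate}
By (P1), $W$ is the Weyl group of the reductive quotient $G_0$ of $G$, and it
acts faithfully on $S$. Let $c:G\to G_0\to S/W$ be the adjoint quotient
\cite[\S6]{St65}. It is defined over $\mathbb F_q$, invariant under
conjugation, and satisfies $c(g)=c(g_s)$.

By (P2), $\cL$ comes from a local system $\bar\cL$ on $T/\tilde T=I/V$. Let
$\cL_I$ be its pullback to $I$. Put
\[
 X=\{(y,xI)\in G\times G/I:\ x^{-1}yx\in I\},\qquad
 \cA=\psi_!\beta^*\bar\cL,
\]
where $\psi(y,xI)=y$ and $\beta(y,xI)=x^{-1}yxV$. We fix $n\geq1$ with
$F^nV=V$. Then $\cL_I$ and $\cA$ have natural Weil structures for $F^n$.

\begin{theorem}[{\cite[Lemma 5.3, Theorem 5.4]{INY25}}]\label{thm:INY}
The following holds.
\begin{enumerate}[label=\textup{(P\arabic*)},start=4]
\item The natural map $Y\to X$ is an isomorphism onto $\psi^{-1}(G_\vreg)$,
and $\cA[d]\cong\cK$.
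\end{enumerate}
\end{theorem}

Everything up to and including Theorem~\ref{thm:large} is deduced from
(P1)--(P4) alone. This will allow us to apply it to a second group in
\S\ref{sec:all}.

\subsection{Lefschetz numbers}
For an automorphism $a$ of finite order of a quasi-projective variety $Z'$,
let $\Lambda(a,Z')$ be its alternating trace on $H^*_c(Z',\Ql)$. By
\cite[3.2, 3.3]{DL76}, this is an integer, so it is the same for $a$ and
$a^{-1}$, and
\begin{equation}\label{eq:fix}
 \Lambda(a,Z')=\Lambda(a_p,Z'^{\,a_{p'}}),
\end{equation}
where $a_p$ and $a_{p'}$ are the $p$-part and the prime-to-$p$ part of $a$.
For $(g,t)\in G^F\times T^F$, let $\Lambda(g,t)$ be the Lefschetz number of
$x\mapsto gxt^{-1}$ on $Z$. Then
\begin{equation}\label{eq:R}
 \cR(\phi)(g)=\frac1{|T^F|}\sum_{t\in T^F}\phi(t)\Lambda(g,t).
\end{equation}
For this automorphism, the fixed set in \eqref{eq:fix} is
$\{x\in Z:x^{-1}g_sx=t_s\}$.

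The next calculation is standard; compare \cite[Theorem 1.2]{CI21}.

\begin{lemma}\label{lem:vreg}
If $g\in T^F$ is very regular, then
\[
 (-1)^d\chi_{\cK}(g)=\sum_{w\in W^F}\phi(w^{-1}gw)=\cR(\phi)(g).
\]
\end{lemma}

\begin{proof}
The first equality holds because $\pi^{-1}(g)=W$. For the second, let
$x\in Z$ satisfy $x^{-1}g_sx=t_s$. By (P3), $x\in N_G(T)$, so
$v=x^{-1}F(x)\in V$ normalizes $S$. Then $[v,S]\subset V\cap S=1$, whence
$v\in V\cap T=\tilde T$. By Lang's theorem, the fixed set in \eqref{eq:fix}
is therefore the union of the sets $\dot wT^F\tilde T$, over those $w\in W^F$
with $w^{-1}g_sw=t_s$. Here $\dot w$ is an $F$-fixed representative.

Each of these sets consists of $|T^F/\tilde T^F|$ copies of the affine space
$\tilde T$, and $(g,t)$ acts on it as translation by $(w^{-1}gw)t^{-1}$. So
it contributes $|T^F/\tilde T^F|$ to $\Lambda(g,t)$ if
$t\in(w^{-1}gw)\tilde T^F$, and $0$ otherwise. Substitute this in
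\eqref{eq:R}.
\end{proof}

\subsection{The uncertainty principle}

\begin{lemma}\label{lem:unc}
Let $f\neq0$ be a linear combination of at most $M$ characters of a finite
abelian group $B$. Then $f$ is nonzero on at least $|B|/M$ elements.
\end{lemma}

\begin{proof}
Let $a_i$ be the coefficients of the distinct characters in $f$. The
Cauchy--Schwarz inequality and Parseval's identity give
\[
 \max|f|^2\leq M\sum_i|a_i|^2=\frac M{|B|}\sum_{b\in B}|f(b)|^2
 \leq\frac{M\,|\operatorname{supp}f|}{|B|}\max|f|^2.\qedhere
\]
\end{proof}

\section{Twisting by Depth Zero Characters}\label{sec:twist}

For a character $\lambda$ of $S^F$, let $\cL_\lambda$ be the corresponding
local system on $S$. We write $\phi\lambda$ for the character
$t\mapsto\phi(t)\lambda(t_s)$ of $T^F$. It is again trivial on $\tilde T^F$.

\begin{proposition}\label{prop:twist}
Property \textup{(P4)} holds for every $\phi\lambda$. For fixed $g\in G^F$,
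the functions $\lambda\mapsto\chi_{\cK_{\phi\lambda}}(g)$ and
$\lambda\mapsto\cR(\phi\lambda)(g)$ are linear combinations of the functions
$\lambda\mapsto\lambda(s)$, where $s\in S^F$ and $c(s)=c(g)$.
\end{proposition}

\begin{proof}
By \eqref{eq:fix}, $\Lambda(g,t)=0$ unless $t_s$ is conjugate to $g_s$. The
assertion about $\cR$ now follows from \eqref{eq:R}.

Put $C=G\times_{S/W}S$. The projection $f:C\to G$ is finite. Let $\nu:I\to S$
be the quotient by the unipotent radical. For $y\in I$, the element $y_s$ is
conjugate to $\nu(y)$. Hence $\psi=f\circ\tilde\psi$, where
\[
 \tilde\psi:X\to C,\qquad (y,xI)\mapsto(y,\nu(x^{-1}yx)).
\]
Set $\cP=\tilde\psi_!\beta^*\bar\cL[d]$, so that $f_*\cP\cong\cK$. The
functor $f_*$ is $t$-exact and kills no nonzero complex. So $\cP$ is
perverse, and it has no nonzero subobject or quotient supported outside
$C_\vreg=f^{-1}(G_\vreg)$. That is, $\cP$ is the intermediate extension of
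its restriction to $C_\vreg$. This restriction is the direct image of
$\eta^*\cL[d]$ under $Y\to C_\vreg$, a map defined over $\mathbb F_q$. Thus
$\cP$ acquires a Weil structure for $F$.

Intermediate extension commutes with finite direct image and with tensoring
by a local system. Therefore
\[
 f_*(\cP\otimes\pr_S^*\cL_\lambda)\cong\cK_{\phi\lambda}
\]
as Weil sheaves. By the projection formula, the left side is the complex
$\cA[d]$ attached to $\phi\lambda$, which proves (P4). Taking traces at $g$
gives
\[
 \chi_{\cK_{\phi\lambda}}(g)
 =\sum_{s\in S^F,\ c(s)=c(g)}\chi_{\cP}(g,s)\,\lambda(s).\qedhere
\]
\end{proof}

\section{Regular Characters}\label{sec:reg}

In this section $\phi$ is \emph{regular}, meaning that $w^*\cL\not\cong\cL$
for all $w\neq1$ in $W$. The letter $m$ denotes a positive multiple of $n$.

\subsection{Irreducibility}
The characteristic function of $\cL_I$ for $F^m$ is a character $\phi^{(m)}$
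of $I^{F^m}$. Let $\rho_m$ be the representation of $G^{F^m}$ induced from
it.

\begin{lemma}\label{lem:irr}
The perverse sheaf $\cK$ is simple, and $\rho_m$ is irreducible for all large
$m$.
\end{lemma}

\begin{proof}
Put $\cE=\pi_!\eta^*\cL$. Its pullback to the connected variety
$Y\cong G/T\times(T\cap G_\vreg)$ is the sum of the rank one local systems
$\eta^*w^*\cL$. These are pairwise non-isomorphic and are permuted
transitively by $W$. So $\cE$ is irreducible and $\cK$ is simple.

By the trace formula and Lang's theorem, the character $\chi_m$ of $\rho_m$
is the characteristic function of $\cA$ for $F^m$. On $G_\vreg$ we have
$\cA=\cE$, which has finite monodromy, so there $|\chi_m|^2$ is the
characteristic function of $\cE\otimes\cE^\vee$. By Schur's lemma
$H^{2d}_c(G_\vreg,\cE\otimes\cE^\vee)=\Ql(-d)$. Deligne's bound
\cite[3.3.1]{De80} then shows that the sum of $|\chi_m|^2$ over
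$G_\vreg^{F^m}$ is $q^{md}(1+o(1))$.

Since $\cA[d]$ is an intermediate extension, the support of $\cH^i(\cA)$
outside $G_\vreg$ has dimension at most $d-i-1$. By Deligne's bound, the
eigenvalues of $F^m$ on its stalks have absolute value at most $q^{mi/2}$.
So the sum of $|\chi_m|^2$ over the remaining points is $O(q^{m(d-1)})$. As
$|G^{F^m}|\sim q^{md}$, the integer $\dim\operatorname{End}(\rho_m)$ tends
to $1$.
\end{proof}

\subsection{Averaging}
Sheaves on closed subgroups of $G$ are extended by zero, and $*$ denotes
convolution with compact supports. For a complex $\cN$ on $G$, let $\Av(\cN)$
be the $!$-direct image of $\Ql\boxtimes\cN$ under $(x,y)\mapsto xyx^{-1}$.
The substitution $(x,y_1,y_2)\mapsto(xy_1,y_2,y_1)$ gives
\begin{equation}\label{eq:cyc}
 \Av(\cN_1*\cN_2)\cong\Av(\cN_2*\cN_1).
\end{equation}
Call a complex \emph{isotypic} if all simple constituents of its perverse
cohomology sheaves are isomorphic to $\cK$. This property passes to shifts,
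extensions and direct summands.

The characteristic function of an isotypic complex, for \emph{any} Weil
structure, is a multiple of $\chi_{\cK}$. Indeed, the Weil structure
preserves the socle filtration of each perverse cohomology sheaf. Each graded
piece is $\cK\otimes D$ for a vector space $D$. By Schur's lemma, its Weil
structure is that of $\cK$ tensored with an automorphism of $D$.

\begin{proposition}\label{prop:iso}
If $\cN$ is a complex on $G$ with a Weil structure for $F^n$, then
$\Av(\cN*\cL_I)$ is isotypic.
\end{proposition}

\begin{proof}
First, $\Av(\cL_I)$ is isotypic. Indeed, it equals
$\psi_!(\beta^*\bar\cL\otimes u_!\Ql)$, where $u:G\times I\to X$ is the
$I$-torsor $(x,y)\mapsto(xyx^{-1},xI)$. The cohomology sheaves of $u_!\Ql$
are constant because $I$ is connected. So $\Av(\cL_I)$ is an iterated
extension of shifts of $\cA$.

Now put $\cM=\cL_I*\cN*\cL_I$, and let $\mu:I\times G\times I\to G$ be the
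product map. Since $\cL_I$ is multiplicative,
\begin{equation}\label{eq:bi}
 \mu^*\cM\cong\cL_I\boxtimes\cM\boxtimes\cL_I,
\end{equation}
compatibly with $F^n$. Hence the characteristic function $h$ of $\cH^i(\cM)$
for $F^m$ satisfies
\[
 h(yxy')=\phi^{(m)}(y)\,h(x)\,\phi^{(m)}(y')
 \qquad(y,y'\in I^{F^m},\ x\in G^{F^m}).
\]
By Mackey's theorem, such functions form a space of dimension
$\dim\operatorname{End}(\rho_m)$. This space contains $\phi^{(m)}$ extended
by zero. So by Lemma~\ref{lem:irr}, $h$ vanishes outside $I$ when $m$ is
large. For $x\notin I$, all large powers of an invertible operator on
$\cH^i(\cM)_x$ thus have trace zero, which forces $\cH^i(\cM)_x=0$.

Therefore $\cM$ is supported on $I$. Restricting \eqref{eq:bi} to
$I\times\{1\}\times\{1\}$ shows that $\cM$ is a sum of shifts of $\cL_I$. So
$\Av(\cM)$ is isotypic. Finally, \eqref{eq:cyc} and the isomorphism
$\cL_I*\cL_I\cong\cL_I\otimes R\Gamma_c(I,\Ql)$ give
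\[
 \Av(\cM)\cong\Av(\cN*\cL_I)\otimes R\Gamma_c(I,\Ql).
\]
The right side has a shift of $\Av(\cN*\cL_I)$ as a direct summand.
\end{proof}

\subsection{Counting points}

\begin{proposition}\label{prop:prop}
The function $\cR(\phi)$ is a scalar multiple of $\chi_{\cK}$.
\end{proposition}

\begin{proof}
For $(g,t)\in G^F\times T^F$, put
\[
 N_m(g,t)=\#\{x\in Z:F^m(x)=gxt^{-1}\},\qquad
 R_m(g)=\sum_{t\in T^F}\phi(t)N_m(g,t).
\]
By the trace formula, $N_m(g,t)$ is the alternating trace on $H^*_c(Z,\Ql)$
of $F^m$ composed with $x\mapsto g^{-1}xt$. The operator $F^n$ is invertible
on $\bigoplus_iH^i_c(Z,\Ql)$. By the Cayley--Hamilton theorem, the identity
is a linear combination of its positive powers. So by \eqref{eq:R},
$\cR(\phi)$ is a linear combination of the functions $R_m$. It suffices to
show that each $R_m$ is the characteristic function of an isotypic complex.

Let $Y_m$ be the set of triples $(g,t,(x_i)_{i\in\mathbb Z})$, with
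$g,x_i\in G$ and $t\in T$, such that
\[
 x_i^{-1}x_{i+1}\in F^iV,\qquad x_{i+m}=gx_it^{-1}\qquad(i\in\mathbb Z).
\]
Since $T$ normalizes $F^iV=F^{i+m}V$, the coordinates $x_0$,
$v_i=x_i^{-1}x_{i+1}$ for $0\leq i<m$, and $t$ identify $Y_m$ with
$G\times\prod_{i=0}^{m-1}F^iV\times T$. In these coordinates,
\begin{equation}\label{eq:g}
 g=x_0\,(v_0v_1\cdots v_{m-1}t)\,x_0^{-1}.
\end{equation}
Let $b:Y_m\to G\times T$ be the projection to $(g,t)$. The map
\[
 \Phi(g,t,(x_i)_i)=\bigl(F(g),F(t),(F(x_{i-1}))_i\bigr)
\]
is Frobenius followed by an isomorphism onto $Y_m$, and it covers $F$ on
$G\times T$. It therefore gives a Weil structure on $b_!\Ql$.

Let $(g,t)\in G^F\times T^F$ and choose $e\geq1$ with $g^e=t^e=1$. On the
fibre $b^{-1}(g,t)$ we have $\Phi^{me}=F^{me}$, so $\Phi$ is the Frobenius of
an $\mathbb F_q$-structure on this fibre. Its fixed points are the sequences
$x_i=F^i(x_0)$ with $x_0\in Z$ and $F^m(x_0)=gx_0t^{-1}$. Thus $b_!\Ql$ has
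characteristic function $N_m$, and
\[
 \cK_m=\pr_{G!}(b_!\Ql\otimes\pr_T^*\cL)
\]
has characteristic function $R_m$.

Let $\delta_i$ be the constant sheaf on $F^iV$. By \eqref{eq:g} and
\eqref{eq:cyc},
\[
 \cK_m\cong\Av(\delta_0*\delta_1*\cdots*\delta_{m-1}*\cL)
 \cong\Av\bigl(\delta_1*\cdots*\delta_{m-1}*(\cL*\delta_0)\bigr).
\]
The product map $T\times V\to I$ is a torsor under the connected unipotent
group $\tilde T$. Hence $\cL*\delta_0$ is a shift of $\cL_I$, and $\cK_m$ is
isotypic by Proposition~\ref{prop:iso}.
\end{proof}

\section{The Comparison Theorem}

\subsection{Large residue fields}\label{sec:large}
Call an element of $S^F$ \emph{bad} if it is not very regular. Call a
character $\theta$ of $S^F$ \emph{bad} if $\cL_\theta$ has a nontrivial
stabilizer in $W$.

\begin{theorem}\label{thm:large}
Assume \textup{(P1)--(P4)}. Suppose that there is an integer $M$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
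\item $|W^F|\leq M$, and each $W$-orbit in $S$ has at most $M$ points in
$S^F$;
\item $S^F$ has fewer than $|S^F|/M$ bad elements and fewer than $|S^F|/M$
bad characters.
\end{enumerate}
Then $\chi_{\cK}=(-1)^d\cR(\phi)$.
\end{theorem}

\begin{proof}
Suppose first that $\phi$ is regular. The function
$t\mapsto\sum_{w\in W^F}\phi(w^{-1}tw)$ on $T^F$ is a sum of at most $M$
characters, and it is nonzero at $1$. By (b) and (P3), fewer than $|T^F|/M$
elements of $T^F$ fail to be very regular. So by Lemma~\ref{lem:unc}, the
function is nonzero at some very regular element. Lemma~\ref{lem:vreg} then
shows that the scalar in Proposition~\ref{prop:prop} is $(-1)^d$.

Now let $\phi$ be arbitrary and fix $g\in G^F$. By
Proposition~\ref{prop:twist} and (a),
\[
 \lambda\longmapsto\chi_{\cK_{\phi\lambda}}(g)-(-1)^d\cR(\phi\lambda)(g)
\]
is a linear combination of at most $M$ characters of the dual group of
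$S^F$. If $(\phi\lambda)|_{S^F}$ is not bad, then $\phi\lambda$ is regular,
and this function vanishes at $\lambda$ by the first case. By (b) and
Lemma~\ref{lem:unc}, it vanishes identically. Take $\lambda=1$.
\end{proof}

Condition (a) always holds with $M=|W|$. So the next lemma completes the
proof of Theorem~\ref{thm:main} for large $q$.

\begin{lemma}\label{lem:count}
The proportions of bad elements and of bad characters of $S^F$ are at most
$\kappa/(q-1)$. The constant $\kappa$ depends only on the root datum of
$\mathbb G$ with its Galois action, and it also works with $(F^N,q^N)$ in
place of $(F,q)$ for all $N\geq1$.
\end{lemma}

\begin{proof}
Bad elements lie in the kernels of roots. The local systems $\cL_\theta$ are
parametrized by the $F$-fixed points of the dual torus $S^*$, and the bad
ones lie in the proper closed subgroups $(S^*)^w$ with $w\neq1$. In both
cases, the bad points of a torus $D$ lie in the kernels of a finite list of
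nontrivial characters $\gamma$ of $D$, and the list does not depend on $q$.

The Frobenius acts on $X^*(D)$ as $q\tau$ with $\tau$ of finite order, and
the dual group of $D^F$ is $X^*(D)/(q\tau-1)X^*(D)$. Let $e$ be the index of
$D^F\cap\ker\gamma$ in $D^F$. Then $e\gamma=(q\tau-1)\xi$ for some nonzero
$\xi\in X^*(D)$. For a $\tau$-invariant norm, this gives
$e\|\gamma\|\geq(q-1)\|\xi\|$. The lemma follows, since $\|\xi\|$ is bounded
below and the norm is also invariant under $\tau^N$.
\end{proof}

\subsection{Arbitrary residue fields}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be an odd prime. Give $G'=G^N$ the Frobenius
\[
 F'(g_1,\dots,g_N)=(Fg_N,Fg_1,\dots,Fg_{N-1}).
\]
Put $T'=T^N$, $V'=V^N$, $G'_\vreg=G_\vreg^N$ and
$\phi'(t_1,\dots,t_N)=\phi(t_1\cdots t_N)$, so that
$\cL_{\phi'}=\cL^{\boxtimes N}$. Primes will denote the objects attached to
these data. Properties (P1)--(P3) are clear. Property (P4) follows from the
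K\"unneth formula, because external products commute with intermediate
extension \cite[4.2.7, 4.2.8]{BBD82}. In particular
$\cK'[-Nd]=(\cK[-d])^{\boxtimes N}$, with its natural Weil structure.

The first projection identifies $W'^{F'}$ with $W^{F^N}$ and $S'^{F'}$ with
$S^{F^N}$, and likewise for the dual tori. It maps $W'$-orbits into
$W$-orbits. The coordinates of an $F'$-fixed point are Frobenius translates
of each other, so badness is detected by the first coordinate. By
Lemma~\ref{lem:count}, Theorem~\ref{thm:large} applies to $G'$ with $M=|W|$
once $N$ is large.

Fix $g\in G^F$ and let $\Delta:G\to G'$ be the diagonal. Write
$(-1)^d\chi_{\cK}(g)=\sum_j\epsilon_j\alpha_j$, where the $\alpha_j$ are the
Frobenius eigenvalues on the stalk cohomology of $\cK[-d]$ at $g$ and
$\epsilon_j=\pm1$ according to the degree. The $\alpha_j$ are algebraic
numbers because $\cK$ is mixed \cite[5.3.2]{BBD82}. On the stalk of
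$\cK'[-Nd]$ at $\Delta g$, the map $F'$ acts as $F^{\otimes N}$ followed by a
cyclic permutation of the factors. Its alternating trace is therefore
$\sum_j\epsilon_j\alpha_j^N$. Theorem~\ref{thm:large} and \eqref{eq:R} give
\begin{equation}\label{eq:N}
 |T'^{F'}|\sum_j\epsilon_j\alpha_j^N
 =\sum_{t'\in T'^{F'}}\phi'(t')\,\Lambda'(\Delta g,t').
\end{equation}

Let $E$ be a number field containing the $\alpha_j$ and the $|G^F|$-th roots
of unity. Choose $N$ large and completely split in $E$, and let
$\mathfrak p$ be a prime of $E$ above $N$. Then $N\nmid p|G^F|$, the
$\alpha_j$ are $\mathfrak p$-integral, and $z^N\equiv z\pmod{\mathfrak p}$
for every $\mathfrak p$-integral $z\in E$.

The cyclic shift $\sigma$ of $G'$ has order $N$, commutes with $F'$ and
preserves $V'$. Its fixed sets in $Z'$ and $T'^{F'}$ are $\Delta Z$ and
$\Delta T^F$. It preserves the summands of \eqref{eq:N}. So modulo
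$\mathfrak p$ we may replace $T'^{F'}$ by $\Delta T^F$ on both sides.

For $t\in T^F$, let $a$ be the automorphism of $Z'$ given by
$(\Delta g,\Delta t)$. It commutes with $\sigma$ and has order prime to $N$.
Then
\[
 \Lambda(a,Z')\equiv\Lambda(a\sigma,Z')=\Lambda(g,t)\pmod N.
\]
The congruence holds because both numbers are integers and the eigenvalues of
$\sigma$ are $N$-th roots of unity. The equality follows from
\eqref{eq:fix}: the prime-to-$p$ part of $a\sigma$ is $a_{p'}\sigma$, which
generates the same group as $a_{p'}$ and $\sigma$ together.

Finally $\phi'(\Delta t)=\phi(t)^N\equiv\phi(t)$ and
$\alpha_j^N\equiv\alpha_j$. So \eqref{eq:N} reduces to
\[
 |T^F|\,(-1)^d\chi_{\cK}(g)\equiv|T^F|\,\cR(\phi)(g)\pmod{\mathfrak p}.
\]
Both sides are elements of $E$ that do not depend on $N$. Infinitely many
primes split completely in $E$, so the two sides are equal.
\end{proof}

\begin{thebibliography}{BBD82}

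\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BC24]{BC24} R.~Bezrukavnikov and C.~Chan, \emph{Generic character
sheaves on parahoric subgroups}, arXiv:2401.07189.

\bibitem[BD14]{BD14} M.~Boyarchenko and V.~Drinfeld, \emph{Character sheaves
on unipotent groups in positive characteristic: foundations}, Selecta Math.
\textbf{20} (2014).

\bibitem[CI21]{CI21} C.~Chan and A.~Ivanov, \emph{Cohomological
representations of parahoric subgroups}, Represent. Theory \textbf{25}
(2021).

\bibitem[CO25]{CO25} C.~Chan and M.~Oi, \emph{Green functions for
positive-depth Deligne--Lusztig induction}, arXiv:2506.04449.

\bibitem[De80]{De80} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math.
IH\'ES \textbf{52} (1980).

\bibitem[DL76]{DL76} P.~Deligne and G.~Lusztig, \emph{Representations of
reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

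\bibitem[Di99]{Di99} F.~Digne, \emph{Descente de Shintani et restriction des
scalaires}, J. London Math. Soc. \textbf{59} (1999).

\bibitem[DS89]{DS89} D.~Donoho and P.~Stark, \emph{Uncertainty principles and
signal recovery}, SIAM J. Appl. Math. \textbf{49} (1989).

\bibitem[GRV26]{GRV26} D.~Gaitsgory, N.~Rozenblyum and Y.~Varshavsky,
\emph{Applications of (higher) categorical trace II: Deligne--Lusztig
theory}, arXiv:2603.26957.

\bibitem[Ge20]{Ge20} M.~Geck, \emph{Green functions and Glauberman
degree-divisibility}, Ann. of Math. \textbf{192} (2020).

\bibitem[Ge26]{Ge26} M.~Geck, \emph{Character sheaves and Glauberman
correspondence}, arXiv:2612.10910.

\bibitem[INY25]{INY25} A.~Ivanov, S.~Nie and Z.~Yu, \emph{An alternative
construction of character sheaves on parahoric subgroups}, arXiv:2509.18442.

\bibitem[Kal19]{Kal19} T.~Kaletha, \emph{Regular supercuspidal
representations}, J. Amer. Math. Soc. \textbf{32} (2019).

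\bibitem[Ka05]{Ka05} N.~Katz, \emph{Moments, monodromy, and perversity}, Ann.
of Math. Stud. \textbf{159}, Princeton University Press, 2005.

\bibitem[LN26]{LN26} B.~Liu and S.~Nie, \emph{Symmetric spaces over a finite
ring}, arXiv:2608.17765.

\bibitem[Lu85]{Lu85} G.~Lusztig, \emph{Character sheaves I}, Adv. Math.
\textbf{56} (1985).

\bibitem[Lu90]{Lu90} G.~Lusztig, \emph{Green functions and character
sheaves}, Ann. of Math. \textbf{131} (1990).

\bibitem[Lu17]{Lu17} G.~Lusztig, \emph{Generic character sheaves on groups
over $\mathbf k[\epsilon]/(\epsilon^r)$}, Contemp. Math. \textbf{683} (2017).

\bibitem[Nie24]{Nie24} S.~Nie, \emph{Decomposition of higher Deligne--Lusztig
representations}, arXiv:2406.06430.

\bibitem[Sh95]{Sh95} T.~Shoji, \emph{Character sheaves and almost characters
of reductive groups I, II}, Adv. Math. \textbf{111} (1995).

\bibitem[St65]{St65} R.~Steinberg, \emph{Regular elements of semisimple
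algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965).

\bibitem[Yu26]{Yu26} Z.~Yu, \emph{Characteristic functions of parahoric
character sheaves}, arXiv:2609.19860.

\end{thebibliography}

\end{document}
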